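\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=cyan]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\duality}[1]{\left\langle{#1}\right\rangle}
\newcommand{\restricted}{\mathord{\upharpoonright}}
\newcommand{\indicator}[1]{{\mathbf 1}_{{#1}}}
\renewcommand{\hat}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
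\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Kernels of Lipschitz operators and Lip-lin injective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lipschitz map $f\colon M\to N$ between complete metric spaces induces an operator $\hat f\colon\F(M)\to\F(N)$ between Lipschitz-free spaces, which may have a kernel even when $f$ is one-to-one. We describe this kernel in metric terms for every $f$. We deduce a metric characterisation of the Lip-lin injective spaces, those $M$ for which every injective $f$ has an injective linearisation, with no assumption of compactness or disconnectedness. Such a space is totally disconnected if its Hausdorff dimension is finite, but the pseudo-arc is Lip-lin injective for a suitable metric. We also prove that injective Lipschitz operators always preserve supports. This answers the two questions posed at the end of a paper by Garc\'ia-Lirola, Petitjean and Proch\'azka.
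\end{abstract}

\maketitle

\section{Introduction}

Every pointed metric space $M$ has an isometric copy $\delta(M)$ inside its \emph{Lipschitz-free space} $\F(M)$, and every base point preserving Lipschitz map $f\colon M\to N$ gives rise to a unique bounded operator $\hat f\colon \F(M)\to\F(N)$ with $\hat f\circ\delta=\delta\circ f$. Several linear properties of $\hat f$ have been translated into metric properties of $f$. This is the case for compactness and weak compactness \cite{ACP}, and for the Dunford--Pettis and Radon--Nikod\'ym properties \cite{FJLPPQ}. For injectivity only partial results seem to be available (see the introduction of \cite{CKPT} for a recent account of the programme).

These results are due to Garc\'ia-Lirola, Petitjean and Proch\'azka \cite{GPP}. They call a complete space $M$ \emph{Lip-lin injective} if $\hat f$ is injective for every $N$ and every injective Lipschitz map $f\colon M\to N$. Their main theorem says that a \emph{compact and totally disconnected} space is Lip-lin injective exactly when its locally constant Lipschitz functions separate points uniformly. They also show that uniformly discrete spaces are Lip-lin injective, whereas some countable discrete spaces are not, and neither are bounded turning arcs. Two questions close their paper. The first is whether an injective $\hat f$ preserves supports when $M$ is unbounded. The second asks for a metric characterisation of Lip-lin injective spaces, compact or not, and whether such spaces must be totally disconnected, or at least totally path-disconnected.
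\smallskip

We answer both questions. Our starting point is a description of $\ker\hat f$ for an arbitrary Lipschitz map (Theorem~\ref{t:kernel}). We define an explicit pseudometric $d_f\leq d$ on $M$ and prove that $d_f(a,b)$ is the distance from $\delta(b)-\delta(a)$ to $\ker \hat f$, and that $\hat f$ is injective if and only if $d_f=d$. It follows that $\hat f$ is injective if and only if $f$ preserves supports, whether or not $M$ is bounded (Corollary~\ref{c:supports}).

Next, we show in Theorem~\ref{t:main} that a complete metric space $M$ is Lip-lin injective if and only if it satisfies the following two conditions.
\begin{itemize}
\item Every continuous function $M\to\R$ is uniformly continuous.
\item For every non-empty compact $K\subset\R$ and every continuous $\gamma\colon K\to M$,
\begin{equation}\label{e:triangle}
d\big(\gamma(\min K),\gamma(\max K)\big)\leq\sum_{(s,t)\text{ gap of }K}d\big(\gamma(s),\gamma(t)\big).
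\end{equation}
\end{itemize}
The first condition is automatic for compact spaces. The second is the triangle inequality when $K$ is finite, and when $K$ is an interval it says that every path in $M$ is constant. So Lip-lin injective spaces are totally path-disconnected.

Total disconnectedness depends on the dimension. A Lip-lin injective space of finite Hausdorff dimension is totally disconnected, so for such spaces the disconnectedness hypothesis can be deleted from the main theorem of \cite{GPP} (Corollary~\ref{c:finitedim}). In general it cannot: every hereditarily indecomposable continuum, for instance the pseudo-arc, carries a compatible metric which makes it Lip-lin injective (Theorem~\ref{t:pseudoarc}).

The pseudometric $d_f$ is a relative of the curve-flat pseudometric of \cite[Section~5]{AGPP}, which also charges a curve fragment for its gaps only. The idea that a flow should contain an efficient curve comes from the decomposition of normal $1$-currents \cite{PS}; see \cite{AB,BCTVW} for versions with curve fragments. We do not use currents, however. We work with potentials defined as infima over paths, a familiar device which appears in a related setting in \cite{Bate}.

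\subsection{Preliminaries on Lipschitz-free spaces}

We refer to \cite{Weaver} for background. The space $\Lip_0(M)$ consists of the Lipschitz functions $M\to\R$ which vanish at the base point $0$, normed by the Lipschitz constant. It is the dual of $\F(M)$, with $\duality{h,\delta(x)}=h(x)$, and the adjoint of $\hat f$ is $C_f\colon g\mapsto g\circ f$. If $M$ has at least two points, each $\mu\in\F(M)$ can be written as
\begin{equation}\label{e:series}
\mu=\sum_{n=1}^\infty\alpha_n\big(\delta(y_n)-\delta(x_n)\big),\qquad \alpha_n\geq0,\quad x_n\neq y_n,\quad\sum_{n=1}^\infty\alpha_nd(x_n,y_n)<\infty,
\end{equation}
see \cite[Lemma~2.1]{AP}. A point $p$ belongs to the \emph{support} of $\mu$ if and only if every neighbourhood of $p$ contains the support of some $h\in\Lip_0(M)$ with $\duality{h,\mu}\neq0$ \cite[Proposition~2.7]{APPP}. One says that $f$ \emph{preserves supports} if $\supp\hat f(\mu)=\overline{f(\supp\mu)}$ for all $\mu\in\F(M)$.

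Let $s_0(M)$ denote the locally constant functions in $\Lip_0(M)$. This space \emph{separates points uniformly} if there is $C\geq1$ such that, for all $x,y\in M$, some $C$-Lipschitz $\varphi\in s_0(M)$ satisfies $\abs{\varphi(x)-\varphi(y)}=d(x,y)$. Here is what we need from \cite{GPP}, with the numbering of the arXiv version.

\begin{fact}\label{f:GPP}
Let $M$ and $N$ be complete.
\begin{enumerate}[$(a)$]
\item \textup{(Lemma~4.2)} Closed subsets of a Lip-lin injective space are Lip-lin injective.
\item \textup{(Theorem~4.7)} If $M$ is compact, the following are equivalent: $s_0(M)$ is weak$^*$-dense in $\Lip_0(M)$; $s_0(M)$ separates points uniformly; $M$ is Lip-lin injective and totally disconnected.
\item \textup{(Proposition~2.3 and Corollary~2.7)} If $f\colon M\to N$ preserves supports, then $\hat f$ is injective. The converse holds when $M$ is bounded.
\end{enumerate}
\end{fact}

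\subsection{Gaps and shortcuts}\label{ss:gaps}

Let $K\subset\R$ be compact and non-empty. A \emph{gap} of $K$ is a bounded component of $\R\setminus K$, and $\G(K)$ is the set of gaps. If $K$ is nowhere dense, then $\min K$, $\max K$ and the endpoints of the gaps form a dense subset of $K$. For $\gamma\colon K\to M$ we put
\[J(\gamma)=\sum_{(s,t)\in\G(K)}d\big(\gamma(s),\gamma(t)\big)\in[0,\infty].\]

\begin{definition}
A \emph{shortcut} in $M$ is a continuous map $\gamma\colon K\to M$ for which \eqref{e:triangle} fails, that is, $J(\gamma)<d(\gamma(\min K),\gamma(\max K))$.
\end{definition}

A continuous map from $K$ into a normed space extends to a continuous map on $[\min K,\max K]$ which is affine on each gap. This \emph{affine extension} is Lipschitz if the original map is. We write $\lambda$ for the Lebesgue measure.

\begin{lemma}\label{l:null}
Let $\varphi\colon K\to\R$ be continuous with $\lambda(\varphi(K))=0$. Then
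\begin{enumerate}[$(a)$]
\item $\abs{\varphi(\max K)-\varphi(\min K)}\leq J(\varphi)$;
\item if $\varphi$ is Lipschitz, $\varphi(\max K)-\varphi(\min K)=\sum_{(s,t)\in\G(K)}(\varphi(t)-\varphi(s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be the affine extension of $\varphi$. Its range is an interval which contains $\varphi(\min K)$ and $\varphi(\max K)$. It is covered by the null set $\varphi(K)$ and the images of the gaps, which gives $(a)$. In $(b)$, the derivative of the Lipschitz function $\Phi$ vanishes almost everywhere on the preimage of any null set, in particular on $K$. It remains to integrate $\Phi'$.
\end{proof}

We shall twice build a set with prescribed gaps. Let $(I,\prec)$ be a countable linearly ordered set, possibly finite or empty, and let $(\ell_n)_{n\in I}$ be a summable family of positive numbers. Put
\begin{equation}\label{e:K}
\sigma=\sum_{n\in I}\ell_n,\quad s_n=\sum_{j\prec n}\ell_j,\quad t_n=s_n+\ell_n,\quad K=[0,\sigma]\setminus\bigcup_{n\in I}(s_n,t_n).
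\end{equation}
The intervals $(s_n,t_n)$ are pairwise disjoint and their lengths add up to $\sigma$. So $K$ is a compact null set with $\min K=0$ and $\max K=\sigma$, and its gaps are exactly these intervals.
\medskip

\noindent\textbf{Notation.}
As in \cite{GPP}, $M$ and $N$ are \emph{complete} pointed metric spaces, and the base point may be moved freely. We write $\Lip_0(M,N)$ for the base point preserving Lipschitz maps, $B(x,r)$ for closed balls, $M'$ for the set of non-isolated points of $M$, and $\dim_H$ for the Hausdorff dimension. The closed unit ball of a Banach space $Y$ is $B_Y$. A \emph{continuum} is a non-empty compact connected metric space. It is \emph{non-degenerate} if it has more than one point.

\section{The kernel of a Lipschitz operator}

Fix $f\in\Lip_0(M,N)$, not necessarily injective. In \cite[Example~5.2]{GPP}, an element of the kernel is obtained by squeezing a Cantor set of positive measure onto a null set. We are going to see that this mechanism, suitably formulated, accounts for the whole kernel.

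\begin{definition}
Let $a,b\in M$. An \emph{$f$-chain} $\Gamma$ from $a$ to $b$ consists of
\begin{itemize}
\item a non-empty compact set $K\subset\R$ with $\lambda(K)=0$,
\item a Lipschitz map $c\colon K\to N$ with $c(\min K)=f(a)$ and $c(\max K)=f(b)$,
\item for each gap $G=(s,t)$ of $K$, two points $x_G\neq y_G$ of $M$ with $f(x_G)=c(s)$ and $f(y_G)=c(t)$,
\end{itemize}
such that the \emph{length} $\ell(\Gamma)=\sum_{G\in\G(K)}d(x_G,y_G)$ is finite. We set
\[\mu_\Gamma=\delta(b)-\delta(a)-\sum_{G\in\G(K)}\big(\delta(y_G)-\delta(x_G)\big)\in\F(M),\]
and we let $d_f(a,b)$ be the infimum of the lengths of the $f$-chains from $a$ to $b$.
\end{definition}

Chains can be reversed and concatenated, and one may take $K=\set0$ if $a=b$ and $K=\set{0,1}$ if $a\neq b$. Hence $d_f$ is a pseudometric and $d_f\leq d$.

\subsection{From finite routes to chains}

The next lemma produces chains as limits of finite objects. Let $x_n\neq y_n$, $n\in\N$, be points of $M$, and let $w_n\geq1$ satisfy $w_n\to\infty$. Write $\ell_n=d(x_n,y_n)$, $u_n=f(x_n)$ and $v_n=f(y_n)$. For $k\in\N$ and $p,q\in N$ define
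\[\Delta_k(p,q)=\inf\Big\{\sum_{i=1}^m w_{n_i}\ell_{n_i}+k\sum_{i=0}^m d(v_{n_i},u_{n_{i+1}})\;:\;m\geq0,\ n_1,\dots,n_m\in\N\Big\},\]
where $v_{n_0}$ stands for $p$ and $u_{n_{m+1}}$ for $q$. We call $(n_1,\dots,n_m)$ a \emph{route} and the quantity in braces its \emph{$k$-cost}. The function $\Delta_k$ need not be symmetric. It is non-decreasing in $k$, and
\begin{equation}\label{e:Delta}
\begin{gathered}
\Delta_k(p,q)\leq\Delta_k(p,z)+\Delta_k(z,q),\\
\Delta_k(p,q)\leq k\,d(p,q),\qquad\Delta_k(u_n,v_n)\leq w_n\ell_n .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:limit}
For all $a,b\in M$ we have $\lim_k\Delta_k(f(a),f(b))\geq d_f(a,b)$.
\end{lemma}

\begin{proof}
Suppose that $\lim_k\Delta_k(f(a),f(b))<S<\infty$. We construct an $f$-chain from $a$ to $b$ of length at most $S$.

For each $k$, choose a route from $f(a)$ to $f(b)$ of $k$-cost less than $S$. If $n_i=n_j$ with $i<j$, then deleting $n_{i+1},\dots,n_j$ does not increase the cost, so we may assume that no index is repeated. The route is then a finite set $I_k\subset\N$ with a linear order $\prec_k$. Let $\sigma^k$, $s^k_n$, $t^k_n$ be the numbers attached to $(I_k,\prec_k)$ and $(\ell_n)$ by \eqref{e:K}, and consider the list
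\[(0,f(a)),\ (s^k_{n_1},u_{n_1}),\ (t^k_{n_1},v_{n_1}),\ \dots,\ (s^k_{n_m},u_{n_m}),\ (t^k_{n_m},v_{n_m}),\ (\sigma^k,f(b)).\]
Its first coordinates are non-decreasing. Let $L$ be the Lipschitz constant of $f$. A step from $u_n$ to $v_n$ has size at most $L\ell_n=L(t^k_n-s^k_n)$, and the remaining steps have total size less than $S/k$. Therefore any two entries $(\tau,z)$ and $(\tau',z')$ of the list satisfy
\begin{equation}\label{e:almostLip}
d(z,z')\leq L\abs{\tau-\tau'}+S/k .
\end{equation}

By a diagonal argument, we let $k\to\infty$ along a subsequence on which, for all fixed $j$ and $n$, each of the statements ``$n\in I_k$'' and ``$j\prec_kn$'' is eventually true or eventually false. This defines a limit set $I\subset\N$ with a linear order $\prec$, and $\sum_{n\in I}\ell_n\leq S$. Let $\sigma$, $s_n$, $t_n$ and $K$ be given by \eqref{e:K} for $(I,\prec)$. The weights provide the uniform tail estimate
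\[\sum_{n\in I_k,\ n>r}\ell_n\leq\frac{S}{\inf_{n>r}w_n}\underset{r\to\infty}{\longrightarrow}0 .\]
Consequently $\sigma^k\to\sigma$, and $s^k_n\to s_n$ and $t^k_n\to t_n$ for every $n\in I$. Passing to the limit in \eqref{e:almostLip}, we see that
\[c(0)=f(a),\quad c(\sigma)=f(b),\quad c(s_n)=u_n,\quad c(t_n)=v_n\qquad(n\in I)\]
is a well-defined $L$-Lipschitz map on a dense subset of $K$. As $N$ is complete, it extends to $K$. Attaching $(x_n,y_n)$ to the gap $(s_n,t_n)$ gives an $f$-chain of length $\sigma\leq S$.
\end{proof}

\subsection{Description of the kernel}

\begin{theorem}\label{t:kernel}
Let $f\in\Lip_0(M,N)$. Then
\begin{enumerate}[$(a)$]
\item $\ker\hat f$ is the closed linear span of the elements $\mu_\Gamma$, where $\Gamma$ runs over all $f$-chains;
\item $\dist\big(\delta(b)-\delta(a),\ker\hat f\,\big)=d_f(a,b)$ for all $a,b\in M$;
\item $\hat f$ is injective if and only if $d_f=d$, that is, if and only if for all $a,b\in M$ every $f$-chain from $a$ to $b$ has length at least $d(a,b)$.
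\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $M$ has at least two points. Let $E=\ker\hat f$, let $E_0$ be the closed span in $(a)$, and put
\[H=\set{h\in\Lip_0(M):\abs{h(a)-h(b)}\leq d_f(a,b)\text{ for all }a,b\in M}.\]
We claim that
\begin{equation}\label{e:inclusions}
B_{E^\perp}\subset B_{E_0^\perp}\subset H\subset B_{E^\perp}.
\end{equation}

If $\Gamma$ is an $f$-chain and $g\in\Lip_0(N)$, then $g\circ c$ is a Lipschitz function on the null set $K$, and Lemma~\ref{l:null}~$(b)$ says that $\duality{g\circ f,\mu_\Gamma}=0$. Thus $E_0\subset E$, which gives the first inclusion. If $h\in B_{E_0^\perp}$ and $\Gamma$ joins $a$ to $b$, then $\abs{h(b)-h(a)}=\abs{\sum_G(h(y_G)-h(x_G))}\leq\ell(\Gamma)$. This gives the second one.

For the third inclusion, let $h\in H$ and $\mu\in E$. Note that $h$ is $1$-Lipschitz. Write $\mu$ as in \eqref{e:series}, put $\ell_n=d(x_n,y_n)$, and choose $w_n\geq1$ with $w_n\to\infty$ and $\sum_n\alpha_nw_n\ell_n<\infty$. Let $u_n$, $v_n$ and $\Delta_k$ be associated with these data as above. Fix $m\in\N$, let $F=\set{x_n,y_n:n\leq m}$, and define
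\[g_k(z)=\min_{a\in F}\big(h(a)+\Delta_k(f(a),z)\big),\qquad z\in N.\]
By \eqref{e:Delta}, $g_k(z')-g_k(z)\leq\Delta_k(z,z')$ for all $z,z'\in N$. So $g_k$ is $k$-Lipschitz, and $g_k(v_n)-g_k(u_n)\leq w_n\ell_n$ for every $n$. Testing $\hat f(\mu)=0$ against $g_k-g_k(0)$ yields
\begin{equation}\label{e:test}
0=\sum_{n=1}^\infty\alpha_n\big(g_k(v_n)-g_k(u_n)\big)\leq\sum_{n\leq m}\alpha_n\big(g_k(v_n)-g_k(u_n)\big)+\sum_{n>m}\alpha_nw_n\ell_n .
\end{equation}
Let $b\in F$. Taking $a=b$ shows that $g_k(f(b))\leq h(b)$. On the other hand, by Lemma~\ref{l:limit} and since $h\in H$,
\[\lim_kg_k(f(b))\geq\min_{a\in F}\big(h(a)+d_f(a,b)\big)\geq h(b).\]
Hence $g_k\circ f\to h$ on $F$. Letting first $k\to\infty$ and then $m\to\infty$ in \eqref{e:test}, we obtain $\duality{h,\mu}\geq0$. The same applies to $-h$, so $\duality{h,\mu}=0$ and \eqref{e:inclusions} is proved.

The three sets in \eqref{e:inclusions} therefore coincide. By the Hahn--Banach theorem, $E=E_0$ and
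\[\dist(\delta(b)-\delta(a),E)=\sup_{h\in H}\big(h(b)-h(a)\big)=d_f(a,b),\]
the supremum being attained at $h=d_f(a,\cdot)-d_f(a,0)$. Finally, if $E=\set0$ then $d_f=d$ by $(b)$. If $d_f=d$, then $B_{E^\perp}=H=B_{\Lip_0(M)}$, so $E=\set0$.
\end{proof}

\subsection{Preservation of supports}

We can now answer Question~1 of \cite{GPP}. The point is that a chain of length less than $1$ is not affected when the metrics are truncated at $1$.

\begin{corollary}\label{c:supports}
Let $f\in\Lip_0(M,N)$. Then $\hat f$ is injective if and only if $f$ preserves supports.
\end{corollary}

\begin{proof}
By Fact~\ref{f:GPP}~$(c)$, only the direct implication needs a proof, so let $\hat f$ be injective. Let $M_1$ and $N_1$ be the sets $M$ and $N$ with the metrics $\min\set{d,1}$. Let $\iota_M\colon M\to M_1$ and $\iota_N\colon N\to N_1$ be the identities, and let $f_1\colon M_1\to N_1$ be the Lipschitz map given by $f$.

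We first check that $\hat{f_1}$ is injective. Otherwise, by Theorem~\ref{t:kernel}, some $f_1$-chain from $a$ to $b$ has length less than $\min\set{d(a,b),1}$. Then $d(x_G,y_G)<1$ for every gap $G$, so the length is the same in $M$ as in $M_1$. Moreover $c(K)$ is compact, hence bounded in $N$, so $c$ is also Lipschitz as a map into $N$. We have found an $f$-chain of length less than $d(a,b)$, contrary to Theorem~\ref{t:kernel}.

As $M_1$ is bounded, $f_1$ preserves supports by Fact~\ref{f:GPP}~$(c)$. A function supported in a set of $d$-diameter less than $1$ is Lipschitz for $d$ if and only if it is Lipschitz for $\min\set{d,1}$. By the local description of supports, $\hat{\iota_M}$ and $\hat{\iota_N}$ thus leave supports unchanged. For $\mu\in\F(M)$ we conclude that
\[\supp\hat f(\mu)=\supp\hat{\iota_N}\hat f(\mu)=\supp\hat{f_1}\hat{\iota_M}(\mu)=\overline{f(\supp\mu)}.\qedhere\]
\end{proof}

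\section{A metric description of Lip-lin injective spaces}

We say that $M$ is a \emph{UC space} if, whenever $x_n\neq y_n$ and $d(x_n,y_n)\to0$, the sequence $(x_n)$ has a convergent subsequence. It is classical that this holds exactly when all continuous real functions on $M$ are uniformly continuous \cite{Atsuji}, but we only use the sequential form. Compact spaces and uniformly discrete spaces are UC, and $M'$ is compact whenever $M$ is UC.

\begin{theorem}\label{t:main}
Let $M$ be a complete metric space. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $M$ is Lip-lin injective.
\item $M$ is a UC space and has no shortcut.
\item $M$ is a UC space and, for every compact totally disconnected $Z\subset M$, the space $s_0(Z)$ separates points of $Z$ uniformly.
\end{enumerate}
\end{theorem}

Two lemmas are needed. The first one shows that the construction behind Examples~5.7 and~5.8 of \cite{GPP} can be carried out in every space which is not UC.

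\begin{lemma}\label{l:UC}
Every Lip-lin injective space is a UC space.
\end{lemma}

\begin{proof}
Suppose that $x_n\neq y_n$, that $\ell_n=d(x_n,y_n)\to0$, and that $(x_n)$ has no convergent subsequence. Since $M$ is complete, $(x_n)$ is not totally bounded. Passing to a subsequence, we find $\theta>0$ such that $d(x_n,x_m)\geq\theta$ for $n\neq m$ and $\sum_n\ell_n\leq\theta/4$. Put $a=x_1$, $b=x_2$, $I=\set{3,4,\dots}$ and
\[W=\set{a,b}\cup\set{x_n,y_n:n\in I}.\]
Points of $W$ with different indices are at distance at least $\theta/2$. In particular $W$ is closed. We take $a$ as its base point.

Give $I$ the order type of the rationals, and let $\sigma$, $s_n$, $t_n$, $K$ be as in \eqref{e:K}. The order is dense and has no endpoints, so the numbers $0$, $\sigma$, $s_n$, $t_n$ $(n\in I)$ are pairwise distinct. Define $f\colon W\to\R$ by
\[f(a)=0,\quad f(b)=\sigma,\quad f(x_n)=s_n,\quad f(y_n)=t_n .\]
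This map is injective. It is $1$-Lipschitz because $t_n-s_n=\ell_n$ and $\sigma\leq\theta/4$. The inclusion $K\to\R$ and the pairs $(x_n,y_n)$ form an $f$-chain from $a$ to $b$ of length $\sigma<d(a,b)$. By Theorem~\ref{t:kernel}, $W$ is not Lip-lin injective. By Fact~\ref{f:GPP}~$(a)$, neither is $M$.
\end{proof}

\begin{lemma}\label{l:injective}
If $M$ has a shortcut, then it has an injective shortcut whose domain is nowhere dense.
\end{lemma}

\begin{proof}
Let $\gamma\colon K\to M$ be a shortcut from $a=\gamma(\min K)$ to $b=\gamma(\max K)$, and enumerate the gaps of $K$ as $G_n=(s_n,t_n)$.

We first erase the loops. View $M$ as a subset of $Y=\F(M)$, and let $\bar\gamma$ be the affine extension of $\gamma$. With $(e_n)$ the unit vectors of $\ell_1$, the formula
\[P(\tau)=\Big(\bar\gamma(\tau),\ \sum_n\dist(\tau,K)\indicator{G_n}(\tau)e_n\Big)\]
defines a continuous path $P\colon[\min K,\max K]\to Y\oplus\ell_1$, and $P(\tau)\in Y\times\set0$ if and only if $\tau\in K$. The image of a path in a metric space is arcwise connected \cite[Chapter~VIII]{Nadler}. So there is a continuous injection $\alpha$ of $[0,1]$ into the image of $P$ with $\alpha(0)=(a,0)$ and $\alpha(1)=(b,0)$. Let $K_1=\alpha^{-1}(Y\times\set0)$, and let $\beta\colon K_1\to\gamma(K)$ be the first coordinate of $\alpha\restricted_{K_1}$. It is continuous and injective.

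Let $(u,v)$ be a gap of $K_1$. The connected set $\alpha((u,v))$ is covered by the sets $P(G_n)$, which are pairwise disjoint and relatively open in the image of $P$. Hence it lies in a single $P(G_n)$. Then $\alpha(u)$ and $\alpha(v)$ are distinct points of $P([s_n,t_n])\cap(Y\times\set0)$, so
\[\set{\beta(u),\beta(v)}=\set{\gamma(s_n),\gamma(t_n)}.\]
Since $\beta$ is injective, different gaps of $K_1$ lead to different indices $n$. Therefore $J(\beta)\leq J(\gamma)$, and $\varepsilon=d(a,b)-J(\beta)$ is positive.

We now open new gaps. If $K_1$ has non-empty interior, let $(r_j)_{j\geq1}$ be dense in that interior. At step $j$, do nothing if $r_j$ lies in the closure of an interval chosen earlier. Otherwise choose an open interval $U_j\ni r_j$, disjoint from the earlier ones, with $\overline{U_j}$ in the interior of $K_1$ and $\diam\beta(\overline{U_j})<2^{-j}\varepsilon$. Let $K_2=K_1\setminus\bigcup_jU_j$. The interior of $K_2$ contains no $r_j$, so it is empty. The gaps of $K_2$ are those of $K_1$ together with the $U_j$. Thus $J(\beta\restricted_{K_2})<J(\beta)+\varepsilon=d(a,b)$, and $\beta\restricted_{K_2}$ is the required shortcut.
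\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
$(i)\implies(iii)$ follows from Lemma~\ref{l:UC} and parts $(a)$ and $(b)$ of Fact~\ref{f:GPP}.
\smallskip

$(iii)\implies(ii)$. Suppose that $M$ has a shortcut, and let $\beta\colon K\to M$ be given by Lemma~\ref{l:injective}. The set $Z=\beta(K)$ is homeomorphic to $K$, so it is compact and totally disconnected. The element
\[\mu=\delta(\beta(\max K))-\delta(\beta(\min K))-\sum_{(s,t)\in\G(K)}\big(\delta(\beta(t))-\delta(\beta(s))\big)\in\F(Z)\]
has norm at least $d(\beta(\min K),\beta(\max K))-J(\beta)>0$. If $\varphi\in s_0(Z)$, then $\varphi\circ\beta$ is locally constant on the compact set $K$, hence Lipschitz with finite range. Lemma~\ref{l:null}~$(b)$ gives $\duality{\varphi,\mu}=0$. So $s_0(Z)$ is not weak$^*$-dense, and by Fact~\ref{f:GPP}~$(b)$ it does not separate points uniformly.
\smallskip

$(ii)\implies(i)$. Let $f\in\Lip_0(M,N)$ be injective, and let $\Gamma$ be an $f$-chain from $a$ to $b$. Put $A=\set{a,b}\cup\set{x_G,y_G:G\in\G(K)}$. Along any sequence of distinct gaps we have $0<d(x_G,y_G)\to0$, because $\ell(\Gamma)<\infty$. Since $M$ is UC, it follows that every sequence in $A$ has a subsequence which converges in $M$. Thus $Z=\overline A$ is compact, and $f\restricted_Z$ is a homeomorphism onto the compact set $f(Z)$.

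The map $c$ sends a dense subset of $K$ into $f(A)$, so $c(K)\subset f(Z)$. Hence $\gamma=(f\restricted_Z)^{-1}\circ c$ is a continuous map from $K$ into $M$. It sends $\min K$ to $a$, $\max K$ to $b$, and the endpoints of each gap $G$ to $x_G$ and $y_G$. As $\gamma$ is not a shortcut, $\ell(\Gamma)=J(\gamma)\geq d(a,b)$. Theorem~\ref{t:kernel} shows that $\hat f$ is injective.
\end{proof}

A path between two distinct points has no gaps and is therefore a shortcut. This gives the following extension of \cite[Corollary~5.6]{GPP}, which covers bounded turning arcs.

\begin{corollary}\label{c:arcs}
A Lip-lin injective space contains no arc.
\end{corollary}

Theorem~\ref{t:main} also reduces the general case to the compact one. We count the empty space as Lip-lin injective.

\begin{corollary}\label{c:derived}
$M$ is Lip-lin injective if and only if $M$ is a UC space and the compact space $M'$ is Lip-lin injective.
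\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, it suffices to show that a shortcut $\gamma\colon K\to M$ yields a shortcut in $M'$. Let $Q=\gamma^{-1}(M')\cup\set{\min K,\max K}$, and let $(s,t)$ be a gap of $Q$. Apart from $\gamma(s)$ and $\gamma(t)$, the compact set $\gamma(K\cap[s,t])$ consists of isolated points of $M$, so it is countable. Lemma~\ref{l:null}~$(a)$, applied to $d(\gamma(s),\gamma(\cdot))$, gives $d(\gamma(s),\gamma(t))\leq J(\gamma\restricted_{K\cap[s,t]})$. Summing over the gaps of $Q$, we see that $\gamma\restricted_Q$ is a shortcut. If $\gamma(\min K)\notin M'$, then $\min K$ is isolated in $Q$, and removing it leaves a shortcut by the triangle inequality. The same goes for $\max K$.
\end{proof}

\section{Connected spaces}

Corollary~\ref{c:arcs} leaves open the possibility of Lip-lin injective continua without arcs. We show that they exist, and that they all have infinite Hausdorff dimension.

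\subsection{The case of finite Hausdorff dimension}

We use two classical facts. The first is a consequence of the boundary bumping theorem \cite[Chapter~V]{Nadler}: each point of a non-degenerate continuum lies in non-degenerate subcontinua of arbitrarily small diameter. The second is the following case of Eilenberg's inequality, whose short proof we recall.

\begin{lemma}\label{l:Eilenberg}
Let $D$ be a metric space, let $\kappa>0$ satisfy $\dim_HD<\kappa+1$, and let $h\colon D\to\R$ be $1$-Lipschitz. Then $\dim_Hh^{-1}(t)\leq\kappa$ for almost every $t\in\R$.
\end{lemma}

\begin{proof}
For each $j$, cover $D$ by sets $E_{j,i}$ with $\sum_i(\diam E_{j,i})^{\kappa+1}\leq2^{-j}$. The function $\phi_j=\sum_i(\diam E_{j,i})^\kappa\indicator{\overline{h(E_{j,i})}}$ has integral at most $2^{-j}$, so $\phi_j\to0$ almost everywhere. The sets $E_{j,i}$ which meet $h^{-1}(t)$ cover it, and the $\kappa$-th powers of their diameters add up to at most $\phi_j(t)$.
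\end{proof}

\begin{theorem}\label{t:dimension}
Every non-degenerate continuum $X$ with $\dim_HX<\infty$ has a shortcut. In particular, it is not Lip-lin injective.
\end{theorem}

\begin{proof}
Let $m$ be the infimum of the Hausdorff dimensions of the non-degenerate subcontinua of $X$. A distance function maps such a continuum onto a non-degenerate interval, so $1\leq m<\infty$. Fix a non-degenerate subcontinuum $C$ with $\dim_HC<m+\frac12$.
\smallskip

\noindent\emph{Claim. Let $D\subset C$ be a continuum, $x,y\in D$ and $r,\varepsilon>0$. There are $k\geq2$, continua $D_1,\dots,D_k\subset D$ of diameter at most $r$, and points $p_i,q_i\in D_i$, such that $p_1=x$, $q_k=y$ and $\sum_{i<k}d(q_i,p_{i+1})<\varepsilon$.}
\smallskip

Singletons are allowed here. Fix $D$, $x$ and $r$, and let $h(y)$ be the infimum of $\sum_{i<k}d(q_i,p_{i+1})$ over all such configurations from $x$ to $y$. Then $h(x)=0$. Appending a singleton to a configuration shows that $h$ is $1$-Lipschitz on $D$. Appending a subcontinuum of $D$ of diameter at most $r$ shows that $h$ is constant on every such subcontinuum.

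Suppose that $h$ is not constant. Then $D$ is non-degenerate and $h(D)$ is an interval of positive length. By boundary bumping, every non-empty fibre of $h$ contains a non-degenerate continuum, so it has dimension at least $m$. This contradicts Lemma~\ref{l:Eilenberg} with $\kappa=m-\frac12$. Thus $h=0$, which proves the claim.
\smallskip

Choose $a\neq b$ in $C$. We define finite families $\mathcal I_n$ of pairwise disjoint non-degenerate closed intervals. Each interval carries a label $(D,x,y)$, where $D\subset C$ is a continuum and $x,y\in D$. The family $\mathcal I_0$ consists of $[0,1]$, labelled $(C,a,b)$. To pass from $\mathcal I_{n-1}$ to $\mathcal I_n$, apply the claim to the label of each $[s,t]\in\mathcal I_{n-1}$, with
\[r=2^{-n}\qquad\text{and}\qquad\varepsilon=\frac{2^{-n-1}d(a,b)}{\#\mathcal I_{n-1}} .\]
Replace $[s,t]$ by $k$ disjoint closed subintervals of length at most $(t-s)/2$, the first starting at $s$ and the last ending at $t$. Label them $(D_i,p_i,q_i)$ from left to right.

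Let $K=\bigcap_n\bigcup\mathcal I_n$. For $\tau\in K$, the continua attached to the intervals containing $\tau$ are nested and their diameters tend to $0$. Let $\gamma(\tau)$ be their common point. If $[s,t]\in\mathcal I_n$ has label $(D,x,y)$, then $\gamma$ maps the relatively open set $K\cap[s,t]$ into $D$, with $\gamma(s)=x$ and $\gamma(t)=y$. So $\gamma$ is continuous and joins $a$ to $b$. The gaps of $K$ are the ones opened during the construction, and those opened at step $n$ contribute at most $2^{-n-1}d(a,b)$ to $J(\gamma)$. Hence $J(\gamma)\leq d(a,b)/2$. The last assertion follows from Theorem~\ref{t:main}.
\end{proof}

\begin{corollary}\label{c:finitedim}
Let $M$ be complete with $\dim_HM<\infty$, for instance a closed subset of $\R^n$.
\begin{enumerate}[$(a)$]
\item If $M$ is Lip-lin injective, then $M$ is totally disconnected.
\item $M$ is Lip-lin injective if and only if $M$ is a UC space and $s_0(M')$ separates points of $M'$ uniformly.
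\item If $M$ is compact, then $M$ is Lip-lin injective if and only if $s_0(M)$ separates points of $M$ uniformly.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M$ be Lip-lin injective. A component of $M$ with more than one point is a closed subset of the compact set $M'$, hence a non-degenerate continuum. This is impossible by Theorems~\ref{t:main} and~\ref{t:dimension}, which proves $(a)$. Now $(c)$ follows from Fact~\ref{f:GPP}~$(b)$, and $(b)$ follows from $(c)$ and Corollary~\ref{c:derived}.
\end{proof}

\subsection{The case of hereditarily indecomposable continua}

A continuum is \emph{hereditarily indecomposable} if, of any two subcontinua which meet, one contains the other. The pseudo-arc is a planar example (see \cite[Chapter~I]{Nadler}), and Bing \cite{Bing} constructed examples of every positive topological dimension.

The proof of Theorem~\ref{t:dimension} rested on the scarcity of functions which are constant on all small continua. In a hereditarily indecomposable continuum they are abundant. The decomposition used in the next lemma is a variant of the one studied by Kelley \cite{Kelley}.

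\begin{lemma}\label{l:bumps}
Let $(X,\rho)$ be a hereditarily indecomposable continuum. There are continuous functions $\varphi_i\colon X\to[0,1]$, $i\in\N$, with supports $S_i$, such that:
\begin{enumerate}[$(a)$]
\item for each $i$ there is $r>0$ such that $\varphi_i$ is constant on every subcontinuum of diameter at most $r$;
\item for each $r>0$, the interiors of the sets $\set{\varphi_i=1}$ with $\diam S_i\leq r$ cover $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of continuous functions $X\to\R$ with the property in $(a)$. It is an algebra containing the constants, and it is stable under composition with continuous functions $\R\to\R$.

For $r>0$, write $x\sim y$ if some subcontinuum of diameter at most $r$ contains both $x$ and $y$. This relation is transitive, because the union of two subcontinua which meet is one of them. It is closed in $X\times X$, because the subcontinua of diameter at most $r$ form a compact set for the Hausdorff distance. So $X/{\sim}$ is a compact Hausdorff space. Continuous functions on this quotient give elements of $\mathcal A$ which separate any two points at distance greater than $r$. By the Stone--Weierstrass theorem, $\mathcal A$ is dense in $C(X)$.

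Given $x\in X$ and $r>0$, take a continuous function equal to $1$ on $B(x,r/4)$ and to $0$ outside $B(x,r/2)$. Approximate it within $1/4$ by an element of $\mathcal A$, and compose the latter with a continuous function $\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. The result belongs to $\mathcal A$, equals $1$ on $B(x,r/4)$ and is supported in $B(x,r/2)$. By compactness, finitely many such functions suffice for each $r=1/n$.
\end{proof}

\begin{theorem}\label{t:pseudoarc}
Every hereditarily indecomposable continuum $X$ admits a compatible metric $d$ such that $(X,d)$ is Lip-lin injective. In particular, there are compact connected Lip-lin injective spaces of every topological dimension.
\end{theorem}

\begin{proof}
Fix a compatible metric $\rho$, and let $\varphi_i$ and $S_i$ be as in Lemma~\ref{l:bumps}. Put $\mathcal P_{i,0}=\set{S_i}$. For $j\geq1$, choose a finite partition $\mathcal P_{i,j}$ of $S_i$ into relatively clopen sets such that
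\begin{equation}\label{e:partition}
\diam\varphi_m(A)\leq4^{-j}\qquad\text{for all }A\in\mathcal P_{i,j},
\end{equation}
whenever $m\leq j$ and $\varphi_m$ is constant on each component of $S_i$. This is possible because, in the compact space $S_i$, every neighbourhood of a component contains a clopen neighbourhood of it. Now let
\[\Psi=\set{2^{-i-j}\varphi_i\indicator{A}:i\geq1,\ j\geq0,\ A\in\mathcal P_{i,j}},\qquad d(x,y)=\sup_{\psi\in\Psi}\abs{\psi(x)-\psi(y)}.\]
Each $\psi\in\Psi$ is continuous on $X$, since $A$ is clopen in $S_i$ and $\varphi_i$ vanishes on the closure of $X\setminus S_i$. For each $\varepsilon>0$, all but finitely many of these functions are bounded by $\varepsilon$, so $d$ is continuous on $X\times X$. The functions with $j=0$ separate points, by Lemma~\ref{l:bumps}~$(b)$. As $X$ is compact, $d$ is a compatible metric.

Let $\gamma\colon K\to(X,d)$ be continuous with $J(\gamma)<\infty$. We claim that
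\begin{equation}\label{e:nullimage}
\lambda\big(\varphi_m(\gamma(K))\big)=0\qquad\text{for every }m\in\N.
\end{equation}
Fix $m$, and let $r$ be given by Lemma~\ref{l:bumps}~$(a)$ for $\varphi_m$. By Lemma~\ref{l:bumps}~$(b)$ and the Lebesgue number lemma, $K$ is a finite union of sets $K_0=K\cap[s,t]$, each of which is mapped by $\gamma$ into some set $\set{\varphi_i=1}$ with $S_i$ of $\rho$-diameter at most $r$. Fix such $K_0$ and $i$. Then $\varphi_m$ is constant on each component of $S_i$, so \eqref{e:partition} holds for all $j\geq m$.

The member of $\mathcal P_{i,j}$ containing $\gamma(\tau)$ is a locally constant function of $\tau\in K_0$. It therefore changes only across finitely many gaps of $K_0$, and it is constant on each of the pieces into which these gaps cut $K_0$. Let $(u,v)$ be one of these gaps, with $\gamma(u)\in A\in\mathcal P_{i,j}$. The function $2^{-i-j}\varphi_i\indicator A$ equals $2^{-i-j}$ at $\gamma(u)$ and $0$ at $\gamma(v)$, so $d(\gamma(u),\gamma(v))\geq2^{-i-j}$. Since gaps of $K_0$ are gaps of $K$, there are at most $2^{i+j}J(\gamma)$ changes. Hence $\gamma(K_0)$ meets at most $1+2^{i+j}J(\gamma)$ members of $\mathcal P_{i,j}$, and
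\[\lambda\big(\varphi_m(\gamma(K_0))\big)\leq\big(1+2^{i+j}J(\gamma)\big)4^{-j}\underset{j\to\infty}{\longrightarrow}0 .\]
This proves \eqref{e:nullimage}.

Let $\psi=2^{-i-j}\varphi_i\indicator A\in\Psi$. The set $\psi(\gamma(K))$ is contained in $\set0\cup2^{-i-j}\varphi_i(\gamma(K))$, which is null by \eqref{e:nullimage}. Since $\psi$ is $1$-Lipschitz for $d$, Lemma~\ref{l:null}~$(a)$ gives
\[\abs{\psi(\gamma(\max K))-\psi(\gamma(\min K))}\leq J(\psi\circ\gamma)\leq J(\gamma).\]
Taking the supremum over $\psi$, we see that $\gamma$ is not a shortcut. The compact space $(X,d)$ is thus Lip-lin injective by Theorem~\ref{t:main}. The last assertion follows from Bing's examples.
\end{proof}

\section{Final remarks and open questions}

In \cite{GPP}, injectivity of $\hat f$ is often obtained from the stronger property that $C_f(\Lip_0(N))$ is norming for $\F(M)$. Remark~3.6 there asks whether the latter holds as soon as each $x\neq0$ has a ball $B(x,r)$ on which the injection $f$ is bi-Lipschitz and whose image is a neighbourhood of $f(x)$ in $f(M)$. The next example shows that it does not. It also shows that Lemma~\ref{l:limit} fails if the weights $w_n$ are all equal to $1$.

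\begin{example}
Let $M$ consist of $0$ and of distinct points $a_{m,k}$, $b_{m,k}$, where $m\geq1$ and $k\geq0$. For $k\neq l$ put $d(a_{m,k},a_{m,l})=d(b_{m,k},b_{m,l})=1/m$, and let all other non-zero distances be $1$. Let $N$ be the same set with the largest pseudometric $\rho\leq d$ such that $\rho(a_{m,k},b_{m,k})\leq1/(mk)$ for all $m,k\geq1$. Computing $\rho$ as a shortest-path distance shows that it is a metric. Indeed, $0$ is at distance $1$ from all other points, points with different $m$ are at distance $1$, points with the same $m$ and different $k$ are at distance at least $1/m$, and $\rho(a_{m,k},b_{m,k})>0$. So both spaces are complete and discrete.

The identity $f\colon M\to N$ therefore satisfies the above hypothesis at every point, and $\hat f$ is injective by \cite[Proposition~3.5]{GPP}. However, if $g\in\Lip_0(N)$ and $g\circ f$ is $1$-Lipschitz, then
\[\abs{g(a_{m,0})-g(b_{m,0})}\leq\frac2m+\frac{\Lip(g)}{mk}\underset{k\to\infty}{\longrightarrow}\frac2m,\]
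while $d(a_{m,0},b_{m,0})=1$. Hence $C_f(\Lip_0(N))$ is not norming.
\end{example}

Theorem~\ref{t:main} settles which \emph{metrics} are Lip-lin injective, but we have not determined which \emph{topologies} support one. For a continuum, containing no arc is necessary (Corollary~\ref{c:arcs}) and hereditary indecomposability is sufficient (Theorem~\ref{t:pseudoarc}).

\begin{question}
Which compact metrisable spaces admit a compatible Lip-lin injective metric?
\end{question}

\end{document}
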